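\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathcal N}
\newcommand{\Nr}{\mathcal N_{\mathrm{reg}}}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Regular nilpotent lifts in index one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joseph and Fauquant-Millet proved that the second member of an adapted pair for a truncated biparabolic subalgebra of index one is the restriction of a regular nilpotent element. We prove this by a dimension count, which applies to every algebraic subalgebra of index at most one in every semisimple Lie algebra. A second short argument recovers the explicit form of their theorem.
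\end{abstract}

\maketitle

\section{Introduction}

The field $\K$ is algebraically closed of characteristic zero. Let $\g$ be a semisimple Lie algebra with adjoint group $G$ and Killing form $K$. Let $\N\subset\g$ be the nilpotent cone and $\Nr$ the set of regular nilpotent elements. Let $\fa\subset\g$ be an algebraic subalgebra, that is, the Lie algebra of a closed connected subgroup $A\subset G$. The restriction map
\[
\rho\colon\g\to\fa^*,\qquad \rho(x)=K(x,\cdot)|_{\fa},
\]
is linear, surjective and $A$-equivariant.

Write $\fa^\eta$ for the stabilizer in $\fa$ of $\eta\in\fa^*$. The \emph{index} of $\fa$ is the minimum of $\dim\fa^\eta$, and $\eta$ is \emph{regular} if it attains this minimum. An \emph{adapted pair} is a pair $(h,\eta)\in\fa\times\fa^*$ with $\eta$ regular and $h\cdot\eta=-\eta$.

\subsection*{Known results}
Joseph and Fauquant-Millet suggested that, under mild hypotheses on $\fa$, every adapted pair satisfies $\eta\in\rho(\Nr)$ \cite[1.4]{JF}. Their main theorem \cite[Corollary 3.11]{JF} confirms this for truncated biparabolic subalgebras of index one. These are the derived algebras of the parabolic subalgebras of $\mathfrak{sl}_n$ with two blocks of coprime sizes.

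Their proof uses invariant theory to reduce to one standard adapted pair, constructed in \cite{J1}. It then builds a lift from a suitable simple root system \cite[Theorem 3.8 and 3.9]{JF}. That system comes from a long case analysis of the turning points and the ``signature'' of a meander.

The simplest earlier proof that we know is in the sequel \cite{FJ}, which treats all the adapted pairs constructed in \cite{J2} for truncated biparabolics of type $A$. It straightens each meander by rerouting an arc at every internal turning point, and then joins the straightened meanders. The authors also show that in index one every regular element of $\fa^*$ lies in $\rho(\Nr)$ \cite[1.1]{FJ}. They remark there that this does not seem to have a very easy proof, for example as a consequence of the parabolic having index zero.

\subsection*{What is new}
We prove the following more general statement.

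\begin{theorem}\label{main}
Let $\fa$ be any algebraic subalgebra of a semisimple Lie algebra $\g$. Let $\eta\in\fa^*$ satisfy $\dim\fa^\eta\le1$, and suppose that $h\cdot\eta=-\eta$ for some $h\in\g$ normalizing $\fa$. Then $\eta\in\rho(\Nr)$.

In particular, if $\fa$ has index at most one, then the second member of every adapted pair for $\fa$ is the restriction of a regular nilpotent element of $\g$.
\end{theorem}

This contains \cite[Corollary 3.11]{JF}. The proof, in Section~\ref{s2}, uses no meanders, no invariant theory, and no classification of subalgebras or of adapted pairs.

For the standard pair, \cite{JF} also gives a lift of a particular explicit form. Section~\ref{s3} recovers this refinement by an independent elementary argument. Section~\ref{s4} deduces the result on all regular elements from Theorem~\ref{main} and the vanishing of the index of the parabolic. We do not reprove the higher-index results of \cite{FJ}.

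\section{Proof of Theorem \ref{main}}\label{s2}

We use Krull's principal ideal theorem and one classical fact:
\begin{equation}\label{codim}
\N\text{ is irreducible, and }\dim(\N\setminus\Nr)\le\dim\N-2.
\end{equation}
Indeed, $\N$ is a finite union of $G$-orbits, each of even dimension, and $\Nr$ is a dense orbit \cite{K}. For $\mathfrak{sl}_n$, the only case needed for \cite{JF}, this is linear algebra. The cone $\N$ consists of the conjugates of strictly upper triangular matrices, so it is irreducible. A nilpotent matrix with Jordan blocks of sizes $\lambda_1\ge\lambda_2\ge\cdots$ has a centralizer of dimension $\sum_i(2i-1)\lambda_i$ in $\mathfrak{gl}_n$. This equals $n$ for a single block and is at least $n+2$ otherwise.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: $\eta$ has a nilpotent lift.}
Let $\g=\bigoplus_\lambda\g_\lambda$ be the decomposition into generalized eigenspaces of $\ad h$. Since $\rho$ is surjective and commutes with the action of $h$, we have $\eta=\rho(x)$ for some $x\in\g_{-1}$. As $[x,\g_\lambda]\subset\g_{\lambda-1}$ for all $\lambda$, the element $x$ is nilpotent.

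\emph{Step 2: $\eta$ has a regular nilpotent lift.}
The set $X=\rho^{-1}(A\eta)\cong A\eta\times\ker\rho$ is irreducible, is open in its closure, and has codimension $\dim\fa^\eta\le1$ in $\g$. So $\overline X$ is either $\g$ or the zero set of one polynomial. By Step~1, $x\in X\cap\N$. Let $Z$ be an irreducible component of $\overline X\cap\N$ containing $x$. Then $Z\cap X$ is non-empty and open in $Z$, and Krull's theorem gives
\[
\dim(Z\cap X)=\dim Z\ge\dim\N-1.
\]
By \eqref{codim}, $Z\cap X$ contains a regular nilpotent element $y$. Write $\rho(y)=a\eta$ with $a\in A$. Then $a^{-1}y$ is regular nilpotent and $\rho(a^{-1}y)=\eta$.
\end{proof}

The possibility of a dimension count is raised in \cite[1.4]{JF}, and it is observed in \cite[1.8]{JF} that the preimage of the orbit has codimension one. There it is compared with the non-regular locus of $\g$, which yields a regular lift that need not be nilpotent. The point of the proof above is to make the comparison inside $\N$.

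\section{The explicit form}\label{s3}

Let $\g=\mathfrak{sl}_n$, where $n=p+q$ and $1\le p<q$ are coprime. Put
\[
L=\{1,\dots,p\},\qquad R=\{p+1,\dots,n\},\qquad
\m=\operatorname{span}\{E_{ij}: i\in R,\ j\in L\},
\]
where the $E_{ij}$ are the matrix units. Let $\q$ be the parabolic subalgebra with nilradical $\m$, and let $\fa=[\q,\q]$. Define two involutions of $\{1,\dots,n\}$ by
\[
\sigma(i)=n+1-i,\qquad
\tau(i)=\begin{cases}p+1-i,& i\in L,\\ n+p+1-i,& i\in R.\end{cases}
\]
Let $\Gamma$ be the directed graph on $\{1,\dots,n\}$ with arcs
\[
i\to\sigma(i)\ \text{ if }\sigma(i)\ge i+2,\qquad\qquad
i\to\tau(i)\ \text{ if }\tau(i)\le i-2,
\]
and put $e=\sum_{i\to j}E_{ij}$.

The set $S=\{\varepsilon_i-\varepsilon_j: i\to j\}$ consists of the Kostant cascade of $\g$ and the negative of the cascade of the Levi factor of $\q$, with one root $\alpha$ omitted, namely the one that is simple up to sign. Thus $e$ is the matrix of \cite[1.8$(*)$]{JF}, which represents the second member of the standard adapted pair.

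The lift constructed in \cite{JF} lies in $e+\m$. This is slightly more than Theorem~\ref{main} gives, because $\ker\rho$ is the sum of $\m$ and the one-dimensional centre of the Levi factor. We now prove this sharper statement.

\begin{theorem}\label{explicit}
There is an ordering $v_1,\dots,v_n$ of $\{1,\dots,n\}$ such that
\begin{enumerate}
\item[(i)] every arc $v_k\to v_l$ of $\Gamma$ has $k<l$;
\item[(ii)] for each $k<n$, either $v_k\to v_{k+1}$ is an arc of $\Gamma$, or $v_k\in R$ and $v_{k+1}\in L$.
\end{enumerate}
Let $\xi$ be the sum of the $E_{v_kv_{k+1}}$ for which $v_k\to v_{k+1}$ is not an arc. Then $\xi\in\m$, and $e+\xi$ is regular nilpotent.
\end{theorem}

The use of meanders, introduced in \cite{DK}, and the idea of looking for such an ordering come from \cite{JF}. Cutting and rejoining a meander is also the method of \cite{FJ}. The simplification here is to cut $\Gamma$ into directed paths from $L$ to $R$. Any such path can be joined to any other through $\m$, so it only remains to sort them.

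\begin{proof}
If $p=1$, then $\Gamma$ consists of the isolated vertex $\lfloor n/2\rfloor+1\in R$ and the directed path $1\to n\to2\to n-1\to\cdots$ through all the other vertices. List the isolated vertex and then the path. For $p\ge2$ we construct the ordering in three steps.

\emph{Step 1: $\Gamma$ is an oriented forest.}
Form the meander graph, which has one edge for each $2$-cycle of $\sigma$ and one for each $2$-cycle of $\tau$. It is connected, because $\tau\sigma(i)\equiv i+p\pmod n$ and $\gcd(p,n)=1$. Exactly two of $n,p,q$ are odd, so it has $\lfloor n/2\rfloor+\lfloor p/2\rfloor+\lfloor q/2\rfloor=n-1$ edges. Hence it is a tree, and $\Gamma$ is an oriented subgraph of it.

\emph{Step 2: cut $\Gamma$ into paths from $L$ to $R$.}
For each $v\in R$, mark one arc entering $v$:
\[
\sigma(v)\to v\ \text{ if }2v\ge n+3,\qquad\qquad
\tau(v)\to v\ \text{ if }2v\le n+2.
\]
These are arcs of $\Gamma$. In the first case $v-\sigma(v)=2v-n-1\ge2$. In the second case $\tau(v)-v=n+p+1-2v\ge2$: this is clear for $p\ge3$, and for $p=2$ it holds because $n$ is odd, so that $2v\le n+1$.

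If $i\in L$, then $\sigma(i)\in R$ and $2\sigma(i)\ge2q+2\ge n+3$, so the arc $i\to\sigma(i)$ is marked. It is the only marked arc at $i$, since $\tau(i)\in L$. If $v\in R$, then exactly one marked arc enters $v$, and at most one leaves it, since $v$ has degree at most two. The marked arcs therefore partition the vertices into directed paths, each starting in $L$ and ending in $R$.

\emph{Step 3: sort the paths.}
Contract each of these paths to a point. Contracting edges of a forest gives a forest, so the resulting directed graph has no loops or cycles. We can therefore list the paths so that every unmarked arc goes from an earlier path to a later one: repeatedly remove a path that receives no arc from the other remaining paths. Concatenating the paths in this order gives (i) and (ii).

Finally, for any $p$, condition (ii) gives $\xi\in\m$. In the basis ordered by $v_1,\dots,v_n$, the matrix $e+\xi$ is strictly upper triangular by (i), and all its superdiagonal entries equal $1$. So it is nilpotent of rank $n-1$, that is, regular nilpotent.
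\end{proof}

\subsection*{Example}
For $(p,q)=(4,7)$ the paths are
\[
2\to10\to6,\qquad 3\to9,\qquad 4\to8,\qquad 1\to11\to5\to7.
\]
The unmarked arcs $4\to1$ and $9\to7$ both point forward in this list. So we may take $\xi=E_{6,3}+E_{9,4}+E_{8,1}$.

\subsection*{The root system and the Weyl group element}
Put $\Pi^*=\{\varepsilon_{v_k}-\varepsilon_{v_{k+1}}:1\le k<n\}$. Then:
\begin{enumerate}
\item[(a)] $\Pi^*$ is a simple root system;
\item[(b)] each root of $\Pi^*$ lies in $S$ or is a root of $\m$, by (ii);
\item[(c)] $\alpha\notin\Pi^*$, since $\alpha$ is of neither kind;
\item[(d)] $S\subset\mathbb N\Pi^*$, by (i).
\end{enumerate}
These are conditions a)--d) of \cite[2.6]{JF}, for which a solution is constructed in \cite[Theorem 3.8 and 3.9]{JF}. To match the indexing there, let each root of $\Pi^*\cap S$ keep its index and assign the remaining indices arbitrarily.

We also recover the description of the lift in \cite[1.7]{JF}. Let $w$ be the permutation matrix of $k\mapsto v_k$, let $u=w^{-1}(e+\xi)w$, and let $c$ be the last standard basis vector. The matrix $b$ with columns $u^{n-1}c,\dots,uc,c$ is upper unitriangular and satisfies $ub=by_0$, where $y_0=\sum_k E_{k,k+1}$. Hence $e+\xi=(wb)\,y_0\,(wb)^{-1}$.

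\section{All regular elements}\label{s4}

We return to an arbitrary semisimple Lie algebra $\g$.

\begin{corollary}\label{all}
Let $\fa\subset\q$ be algebraic subalgebras of $\g$, with $\fa$ an ideal of $\q$. If $\fa$ has index one and $\q$ has index zero, then every regular $\eta\in\fa^*$ lies in $\rho(\Nr)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} it suffices to show that $\eta\in\q\cdot\eta$, so we may assume $\eta\notin\fa\cdot\eta$. Then $\fa\cdot\eta+\K\eta=\fa^*$, and so the orbit of $\eta$ under $A\times\K^\times$ is open in $\fa^*$.

Let $Q\subset G$ be the closed connected subgroup with Lie algebra $\q$. It has a dense orbit in $\q^*$, whose image is a dense orbit $\Omega$ in $\fa^*$. A dense orbit is unique, so $\Omega$ is stable under $\K^\times$ as well as under $A$. Since $\Omega$ meets the open $(A\times\K^\times)$-orbit of $\eta$, it contains $\eta$. Thus $\q\cdot\eta=\fa^*$, which contains $\eta$.
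\end{proof}

A parabolic subalgebra $\q\subset\mathfrak{sl}_n$ with two blocks of coprime sizes has index zero; this result of Elashvili also follows from the index formula of \cite{DK}. Taking $\fa=[\q,\q]$ in Corollary~\ref{all} gives the result of \cite{FJ} on regular elements quoted in the introduction.

\end{document}
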